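\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\rects}{rects}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Des}{Des}
\newcommand{\fsupp}[1]{\mathrm{supp}_F(#1)}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\ts}{{*}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}

\title[Row overlaps and fundamental coefficients]{Row overlaps determine the fundamental coefficients of a skew Schur function up to an exponential factor}
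\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara proved that if the support of a skew Schur function $s_A$ in the fundamental quasisymmetric basis $F$ contains that of $s_B$, then the row overlap partitions of $B$ dominate those of $A$, and he conjectured the converse. We show that the overlaps control the sizes of the coefficients as well as the support. For shapes with $n$ boxes, overlap dominance is equivalent to the $F$-positivity of $C^n n^{n/4}s_A-s_B$, where $C$ is an absolute constant. This multiplier is optimal apart from the value of $C$, and the conjecture is a consequence.

We also give a closed formula, in terms of the overlaps, for the number of standard Young tableaux with any given skew shape and descent set. It is accurate to a factor $e^{O(n)}$, and no formula in the overlaps can have a subexponential error.
\end{abstract}

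\maketitle
\tableofcontents

\section{Introduction}

A recurring aim in the study of skew Schur functions is to find out how much of $s_A$ can be read from simple statistics of the skew shape $A$. Among the most useful statistics are the row overlap partitions $\rows_k(A)$ of Reiner, Shaw and van Willigenburg \cite{RSvW07}. They carry the same information as the numbers $\rects_{k,\ell}(A)$ of $k\times\ell$ rectangles inside $A$. By \cite{McN08}, Schur-positivity of $s_A-s_B$ forces the dominance relations
\begin{equation}\label{equ:overlap}
\rows_k(A)\preceq\rows_k(B)\quad\text{for all }k.
\end{equation}

Our starting point is the main theorem of McNamara \cite{McN14}, which derives \eqref{equ:overlap} from the weaker hypothesis $\fsupp{A}\supseteq\fsupp{B}$. Here $\fsupp{A}$ is the set of compositions $\alpha$ for which the coefficient $[F_\alpha]s_A$ of the fundamental quasisymmetric function $F_\alpha$ is nonzero. The converse, for shapes of equal size, is \cite[Conjecture~5.1]{McN14}. It is verified there for shapes with at most 12 boxes, horizontal strips, ribbons with no row of length one, and $F$-multiplicity-free shapes. The same paper points out that \eqref{equ:overlap} does not make $s_A-s_B$ $F$-positive.

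Support containment says that $\kappa s_A-s_B$ is $F$-positive for some $\kappa$. Our goal is to find how large $\kappa$ has to be and, more generally, what the overlaps say about the size of each coefficient. The following examples limit what can be true. Write $f^A$ for the number of standard Young tableaux of shape $A$, which is the sum of the $F$-coefficients of $s_A$.

\begin{example}\label{exa:intro}
The shapes $A_1=311/1$ and $A_2=321/11$ from \cite{McN14} have the same overlaps, but $f^{A_1}=6$ and $f^{A_2}=8$. Taking disjoint copies makes the ratio exponential.

Next, let $A$ consist of $m$ rows and $m$ columns, each of length $m$ and each a separate component. Let $B$ consist of an $m\times m$ square and $m^2$ isolated boxes. Both have $n=2m^2$ boxes and \eqref{equ:overlap} holds, yet $f^B/f^A=n^{n/4}e^{O(n)}$.
\end{example}

We show that nothing worse happens. Throughout, $A$ and $B$ have $n$ boxes, and $C$ and all implied constants are absolute.
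\begin{enumerate}
\item Condition \eqref{equ:overlap} holds if and only if $C^nn^{n/4}s_A-s_B$ is $F$-positive (Theorem~\ref{thm:main}). The factor $n^{n/4}$ is optimal (Proposition~\ref{pro:sharp}). McNamara's conjecture follows by taking supports.
\item One statistic accounts for the superexponential factor. Let $d(A)$ be the product of the factorials of the diagonal lengths of $A$. Then \eqref{equ:overlap} holds if and only if $C^ns_A/d(A)-s_B/d(B)$ is $F$-positive. In particular, equal overlaps force corresponding coefficients to agree up to a factor $C^n$.
\item Every coefficient $[F_\alpha]s_A$ is given, up to a factor $e^{O(n)}$, by an explicit expression in $\alpha$ and the numbers $\rects_{k,\ell}(A)$ (Theorem~\ref{thm:formula}). There is no hypothesis on $A$ or $\alpha$, and the order of the error is optimal.
\end{enumerate}

Part of our method has close precedents. Normalized Schur polynomials are Lorentzian \cite{HMMS22}, as are their skew versions \cite{Ngu26,Zha26}. Br\"and\'en, Leake and Pak \cite{BLP23} extended Gurvits's capacity method to polynomials with Lorentzian normalization, and Leake and Zhang \cite{LZ26} use capacity to bound Kostka numbers. Newton polytopes of supersymmetric Schur polynomials are studied in \cite{HN25}, and hook product estimates for $f^A$ in \cite{MPP18}. We add three ingredients. Lemma~\ref{lem:split} passes from supersymmetric Kostka numbers to exact descent sets. Proposition~\ref{pro:product} estimates every nonnegative supersymmetric evaluation of $s_A$ by a product that depends only on the overlaps. Proposition~\ref{pro:compare} compares these products.

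Sections~\ref{sec:prelims} and~\ref{sec:prior} contain the definitions and the earlier results we use. Section~\ref{sec:main} proves (a) and (b), Section~\ref{sec:formula} proves (c), and Section~\ref{sec:conclusion} records what is left open.

\section{Preliminaries}\label{sec:prelims}

\subsection{Skew shapes and rectangles}

We use the notation of \cite[Chapter~7]{ec2} for symmetric functions. A function is \emph{$F$-positive} if its $F$-coefficients are nonnegative. Boxes are pairs (row, column), with rows numbered downwards. Skew shapes are \emph{convex}: if the top left and bottom right corners of a rectangle lie in $A$, so does the whole rectangle.

For each $k$ consecutive rows of $A$, count the columns that meet all of them. Sorting these counts gives the partition $\rows_k(A)$. We write $\lambda\preceq\mu$ if every partial sum of $\lambda$ is at most the corresponding partial sum of $\mu$.

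For a box $c$ of $A$, let $i(c)$ be the number of boxes weakly above $c$ in its column, and $j(c)$ the number weakly to its right in its row. By convexity, $c$ is the bottom left corner of a $k\times\ell$ rectangle in $A$ exactly when $i(c)\ge k$ and $j(c)\ge\ell$. Hence
\begin{equation}\label{equ:rects}
\rects_{k+1,\ell+1}(A)=\#\{c\in A: i(c)>k,\ j(c)>\ell\}.
\end{equation}
We also have
\begin{equation}\label{equ:diag}
d(A)=\prod_{c\in A}\min\{i(c),j(c)\},
\end{equation}
because on each side the factor $k$ occurs $\rects_{k,k}(A)-\rects_{k+1,k+1}(A)$ times. Put $M(c)=\max\{i(c),j(c)\}$, and let $L(c)$ be the larger of the lengths of the row and the column through $c$.

\subsection{Descent words and splittings}

For a composition $\alpha$ of $n$, let $\Des(\alpha)\subseteq[n-1]$ be its set of proper partial sums. Then $[F_\alpha]s_A$ counts the standard Young tableaux of shape $A$ with descent set $\Des(\alpha)$ \cite[Theorem~7.19.7]{ec2}.

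Let $w$ be a word of length $n-1$ in the letters $\ta,\td,\ts$. Write $f_A(w)$ for the number of standard Young tableaux of shape $A$ that have a descent at every $\td$ and no descent at any $\ta$. Define a skew shape $R_w$ by starting with one box and reading $w$. An $\ta$ lengthens the current row, a $\td$ starts a new row that overlaps the previous row in one column, and a $\ts$ starts a new row with no overlap. The skew Schur functions $r_w$ of these shapes satisfy $r_{u\ts v}=r_ur_v=r_{u\ta v}+r_{u\td v}$. So Gessel's formula for ribbons (\cite{Ges84}, \cite[\S7.23]{ec2}) gives
\begin{equation}\label{equ:gessel}
f_A(w)=\langle s_A,r_w\rangle .
\end{equation}

An interval of $[n]$ is \emph{ascending} for $\alpha$ if none of its elements, the last one excepted, lies in $\Des(\alpha)$. It is \emph{descending} if all of them do. A singleton is both. A \emph{splitting} $\delta$ of $\alpha$ is a partition of $[n]$ into ascending and descending intervals, with each singleton assigned one of the two types. Its \emph{content} $(a;b)$ lists the sizes $a_1\ge\dots\ge a_p$ of its ascending intervals and $b_1\ge\dots\ge b_q$ of its descending intervals.

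\subsection{Supersymmetric evaluations}

Let $s_A(x/y)$ be the image of $s_A$ under the homomorphism
\[
\sum_m h_mu^m\longmapsto \prod_j(1+y_ju)\Big/\prod_i(1-x_iu),
\]
with finitely many variables. Its coefficient of $x^ay^b$ is $\langle s_A,h_ae_b\rangle$.

List the variables in any order as $z_1,\dots,z_r$. A \emph{tableau} will mean a map $T\colon A\to[r]$ that weakly increases along rows and columns, in which the index of an $x$-variable is never repeated in a column and the index of a $y$-variable is never repeated in a row. By the Pieri rules, $s_A(x/y)=\sum_T\prod_c z_{T(c)}$; see \cite{BR87}.

\begin{lemma}\label{lem:least}
Suppose there are at least $n$ variables of each kind. Let $k_s$ and $\ell_s$ be the numbers of $x$- and $y$-variables among $z_1,\dots,z_s$, and let $T_0(c)$ be the least $s$ with $c-(k_s,\ell_s)\notin A$.
\begin{enumerate}
\item $T_0(c)>s$ if and only if $c$ is the bottom right corner of a $(k_s+1)\times(\ell_s+1)$ rectangle in $A$. In particular, $T_0(c)<2L(c)$.
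\item $T_0$ is a tableau, and every tableau $T$ satisfies $T\ge T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity gives (a), and also shows that $T_0$ weakly increases. Suppose $z_s$ is an $x$-variable, the other case being symmetric. If $T_0(c)=s$ and $c'\in A$ is just below $c$, then $c'-(k_s,\ell_s)=c-(k_{s-1},\ell_{s-1})\in A$, so $T_0(c')>s$. Thus $T_0$ is a tableau.

We show by induction on $s$ that $T_0(c)>s$ implies $T(c)>s$. With $z_s$ again an $x$-variable, (a) shows that the box $c'$ just above $c$ lies in $A$ and has $T_0(c')>s-1$. Hence $T(c')\ge s$, and so $T(c)>s$.
\end{proof}

\section{Prior results}\label{sec:prior}

We begin with the theorem to be strengthened.

\begin{theorem}[{\cite{McN08}, \cite[Theorem~4.1]{McN14}}]\label{thm:mcn}
Condition \eqref{equ:overlap} is equivalent to $\rects_{k,\ell}(A)\le\rects_{k,\ell}(B)$ for all $k,\ell$. It holds whenever $\fsupp{A}\supseteq\fsupp{B}$.
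\end{theorem}

We need the following facts about Lorentzian polynomials, among which we count the zero polynomial. All varieties are complex.

\begin{theorem}[\cite{BH20,BLP23}]\label{thm:lorentzian}\
\begin{enumerate}
\item If $H_1,\dots,H_r$ are nef divisor classes on an irreducible projective variety $Y$, then $\int_Y(\sum t_iH_i)^{\dim Y}$ is Lorentzian. Partial derivatives of Lorentzian polynomials are Lorentzian. If $c_0t_1^2+2c_1t_1t_2+c_2t_2^2$ is Lorentzian, then $c_1^2\ge c_0c_2$.
\item Let $P=\sum_m c_mt^m$ have degree at most $n$ in each variable, and suppose that $\sum_m c_mt^m/\prod_i m_i!$ is Lorentzian. If $|m|=\deg P$ and all $a_i=n-m_i$ are nonnegative, then
\[
c_m\ \ge\ \prod_i\frac{a_i^{a_i}}{(a_i+1)^{a_i+1}}\ \inf_{t>0}\frac{P(t)}{t^m}.
\]
\end{enumerate}
\end{theorem}

The first assertion of (a) is \cite[Theorem~4.6]{BH20}, and (b) is contained in \cite[Theorem~5.10]{BLP23}. The $i$th factor of the product in (b) is at least $4^{-a_i}$.

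Given a morphism to a Grassmannian, let $\cE$ be the pullback of the dual of the tautological subbundle. We evaluate symmetric functions at its Chern roots. The next lemma is a variant of a theorem of Ross and Toma \cite{RT21} on Schur classes, and we prove the form we need.

\begin{lemma}\label{lem:hodge}
Let $Y$ be an irreducible projective variety of dimension $n+m$, with a morphism $\gamma$ to a Grassmannian and nef divisor classes $H_1,\dots,H_r$. Then $\int_Ys_A(\cE)(\sum t_iH_i)^m$ is Lorentzian.
\end{lemma}

\begin{proof}
Write $A=\lambda/\mu$. In a second Grassmannian, with bundle $\cE'$, take the Schubert variety $X$ with $\int_Xs_\nu(\cE')=\delta_{\mu\nu}$. Map $Y\times X$ to a Grassmannian by direct sum. Since $s_\lambda(\cE\oplus\cE')=\sum_\nu s_{\lambda/\nu}(\cE)s_\nu(\cE')$, we are reduced to the case $\mu=\varnothing$.

On the Grassmannian of subspaces of $V$, the class $s_\lambda$ is zero or is the class of a Schubert variety $\Omega$. In the second case, let $G=\mathrm{PGL}(V)$ and let $I$ be the closure of $\{(y,g)\in Y\times G:\gamma(y)\in g\Omega\}$ in $Y\times\PP(\mathrm{End}\,V)$. As $G$ acts transitively on the Grassmannian with connected stabilizers, $I$ is irreducible. By Kleiman's theorem \cite{Kle74}, its fiber over a general $g$ represents $s_\lambda(\cE)\cap[Y]$. Let $H_0$ be the hyperplane class of $\PP(\mathrm{End}\,V)$. Our polynomial is then a positive multiple of
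\[
(\partial/\partial t_0)^{\dim G}\int_I(t_0H_0+t_1H_1+\dots+t_rH_r)^{\dim I},
\]
and Theorem~\ref{thm:lorentzian}(a) applies.
\end{proof}

Finally we recall the Richardson variety of $R_w$. See \cite[\S9.4]{Ful97} for the Schubert calculus, and \cite{BGST26} for recent work on these varieties. Let the rows of $R_w$ have lengths $n_1,\dots,n_h$. Choose successive integer intervals $[p_i,q_i]$ with $q_i-p_i=n_i$, where $p_{i+1}=q_i$ if rows $i$ and $i+1$ overlap and $p_{i+1}=q_i+1$ otherwise. Let $V_i$ be the coordinate subspace on $[p_i,q_i]$.

The rational map $(\sL_1,\dots,\sL_h)\mapsto\sum\sL_i$ on $\prod\PP(V_i)$ is generically injective, since $\sL_i$ is recovered by intersecting with $V_i$. Its image lies in the Richardson variety whose outer and inner partitions have parts $q_i-i$ and $p_i-i$. That variety, $X_w$, is irreducible of dimension $n$, so the map is birational onto it. By \eqref{equ:gessel},
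\begin{equation}\label{equ:richardson}
\int_{X_w}s_A(\cE)=\langle s_A,r_w\rangle=f_A(w).
\end{equation}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $C=3\cdot10^5$. For skew shapes $A$ and $B$ with $n$ boxes, the following are equivalent:
\begin{enumerate}
\item $\fsupp{A}\supseteq\fsupp{B}$;
\item $\rows_k(A)\preceq\rows_k(B)$ for all $k$;
\item $C^ns_A/d(A)-s_B/d(B)$ is $F$-positive;
\item $C^nn^{n/4}s_A-s_B$ is $F$-positive.
\end{enumerate}
\end{theorem}

Each of (c) and (d) clearly implies (a), and (a) implies (b) by Theorem~\ref{thm:mcn}. The work is to derive (c) and (d) from (b). We have not optimized $C$.

\subsection{Consequences and sharpness}

The equivalence of (a) and (b) is \cite[Conjecture~5.1]{McN14}. As observed in that paper, it answers the saturation question \cite[Question~5.4]{McN14} affirmatively. Since the overlaps determine $d(A)$, part (c) gives the following.

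\begin{corollary}\label{cor:equal}
If $\rows_k(A)=\rows_k(B)$ for all $k$, then for every $\alpha$,
\[
C^{-n}[F_\alpha]s_A\le[F_\alpha]s_B\le C^n[F_\alpha]s_A .
\]
If \eqref{equ:overlap} holds and $B$ contains no $2\times2$ square, then $C^ns_A-s_B$ is $F$-positive.
\end{corollary}

If $\kappa s_A-s_B$ is $F$-positive, then summing coefficients gives $\kappa\ge f^B/f^A$. The next result therefore shows that the multipliers in Theorem~\ref{thm:main}(c), (d) and Corollary~\ref{cor:equal} are optimal as functions of $n$, apart from the value of $C$.

\begin{proposition}\label{pro:sharp}
For each $n\ge2$ there are $A$ and $B$ satisfying \eqref{equ:overlap} with $f^B/f^A\ge n^{n/4}e^{-O(n)}$. If $4$ divides $n$, there are $A$ and $B$ with equal overlaps and $f^B/f^A=(4/3)^{n/4}$.
\end{proposition}

\begin{proof}
Rectangle counts add over components, and $f^A/|A|!$ multiplies. For the second statement, take $n/4$ copies of $A_1$ and of $A_2$ from Example~\ref{exa:intro}.

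For the first, take the other pair in that example with $m=\lfloor\sqrt{n/2}\rfloor$, and add $n-2m^2$ isolated boxes to each shape. The numbers $\rects_{k,\ell}$ agree when $k=1$ or $\ell=1$, and vanish for $A$ otherwise. So \eqref{equ:overlap} holds. The hook lengths $h(c)$ of the square have mean $m$, whence
\[
\frac{f^B}{f^A}=\frac{(m!)^{2m}}{\prod_c h(c)}\ge\frac{(m/e)^{2m^2}}{m^{m^2}}=n^{n/4}e^{-O(n)}.\qedhere
\]
\end{proof}

\subsection{From coefficients to evaluations}

Replacing a letter of $w$ by $\ts$ can only increase $f_A(w)$. At the first place where $\ta$ and $\td$ are adjacent, one of the two possible replacements at most doubles it.

\begin{lemma}\label{lem:split}
Let $m\ge1$, let $u$ be empty or end in $\ts$, and consider words
\[
w=u\,\ta^m\td\,v,\qquad w'=u\,\ta^m\ts\,v,\qquad w''=u\,\ta^{m-1}\ts\td\,v
\]
of length $n-1$. Then
\[
f_A(w)\bigl(f_A(w')+f_A(w'')\bigr)\ge f_A(w')f_A(w''),
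\]
and so $f_A(w)\ge\frac12\min\{f_A(w'),f_A(w'')\}$. The same holds with $\ta$ and $\td$ exchanged.
\end{lemma}

\begin{proof}
The last sentence follows from the rest by applying the involution $\omega$ in \eqref{equ:gessel}. Since $r_{u_1\ts u_2}=r_{u_2\ts u_1}$, we may assume that $u$ is empty.

Take the subspaces $V_i$ attached to the longer word $\ta^{m+1}\td\td v$. Then $V_1=U\oplus\langle\epsilon_1\rangle$ with $\dim U=m+2$, and $V_2=W=\langle\epsilon_1,\epsilon_2\rangle$ with $\epsilon_2\in V_3$. Let $Y_0$ be the variety of triples $(\sK,\sL,\sP)$, where $\sK\subseteq U$ and $\sL\subseteq W$ are lines and $\sP$ is a plane with $\sL\subset\sP\subset\sK\oplus W$. It is a $\PP^1$-bundle over $\PP(U)\times\PP(W)$. Consider the rational map
\[
(\sK,\sL,\sP,\sL_3,\sL_4,\dots)\longmapsto\sP+\sL_3+\sL_4+\cdots
\]
from $Y_0\times\prod_{i\ge3}\PP(V_i)$ to the Grassmannian. The closure $Y$ of its graph is irreducible of dimension $n+2$.

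Let $H$ and $H'$ be the hyperplane classes of $\PP(U)$ and $\PP(W)$, and let $D$ be the first Chern class of $\mathrm{Hom}(\sP/\sL,W/\sL)$. Every linear map $U\oplus W\to W$ that is scalar on $W$ gives a section of this line bundle. These sections have no common zero, so $D$ is nef. The projection onto $W$ cuts out the divisor $\{\sP=\sK\oplus\sL\}$, on which $\sP/\sL\cong\sK$. Hence $D^2=D(H+H')$. A general section cuts out the translate of this divisor by an automorphism that adds vectors of $W$ to the basis vectors of $U$ and fixes the other basis vectors. Such automorphisms commute with our rational map.

Write $\langle\xi\rangle=\int_Ys_A(\cE)\,\xi$. By Bertini's theorem, two general members of these base-point-free systems meet in a generically reduced subscheme of $Y$ of dimension $n$, with no component outside the graph. We identify three such intersections, up to translation, and apply \eqref{equ:richardson}.
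\begin{itemize}
\item For $H^2$, the space $U$ is cut down to a subspace $U'$ of dimension $m$. Setting $\sL_1=\sP\cap(U'\oplus\langle\epsilon_1\rangle)$ and $\sL_2=\sL$ gives the parametrization of $X_{\ta^{m-1}\td\td v}$. So $\langle H^2\rangle=f_A(\ta^{m-1}\td\td v)=f_A(w'')-f_A(w)$.
\item For $DH$, we have $\sP=\sK\oplus\sL$ with $\sK$ in a hyperplane of $U$. This parametrizes $X_{w''}$, so $\langle DH\rangle=f_A(w'')$.
\item For $DH'$, we have $\sP=\sK\oplus\sL$ with $\sL$ a fixed general line. This parametrizes $X_{w'}$ with a constant direct summand added, which does not change Chern classes. So $\langle DH'\rangle=f_A(w')$.
\end{itemize}
Lemma~\ref{lem:hodge} gives $\langle DH\rangle^2\ge\langle D^2\rangle\langle H^2\rangle$, that is,
\[
f_A(w'')^2\ge\bigl(f_A(w')+f_A(w'')\bigr)\bigl(f_A(w'')-f_A(w)\bigr).
\]
This rearranges to the stated inequality.
\end{proof}

For a splitting $\delta$ with content $(a;b)$, define the capacity
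\[
\capa_\delta(A)=\inf_{x,y>0}\frac{s_A(x_1,\dots,x_p/y_1,\dots,y_q)}{x^ay^b}.
\]

\begin{proposition}\label{pro:capacity}
With $\delta$ ranging over the splittings of $\alpha$,
\[
8^{-n}\min_\delta\capa_\delta(A)\le[F_\alpha]s_A\le\min_\delta\capa_\delta(A).
\]
\end{proposition}

\begin{proof}
We have $[F_\alpha]s_A=f_A(w)$, where $w$ has $\td$ on $\Des(\alpha)$ and $\ta$ elsewhere. Putting stars between the intervals of $\delta$ turns $r_w$ into $h_ae_b$. Therefore $[F_\alpha]s_A\le\langle s_A,h_ae_b\rangle\le\capa_\delta(A)$.

For the lower bound, apply Lemma~\ref{lem:split} repeatedly at the first factor $\ta\td$ or $\td\ta$. Each step adds a star, so after at most $n$ steps no such factor remains. The stars then define a splitting $\delta$ with $[F_\alpha]s_A\ge2^{-n}\langle s_A,h_ae_b\rangle$.

Let $r=p+q$ and $Y=(\PP^n)^r$. View $p$ of the factors as spaces of lines and $q$ as spaces of hyperplanes, and map $Y$ to a Grassmannian by direct sum. Then $s_A(\cE)$ is $s_A(x/y)$ evaluated at the $r$ hyperplane classes. By Lemma~\ref{lem:hodge}, the polynomial
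\[
(t_1\cdots t_r)^n\,s_A(t_1^{-1},\dots,t_p^{-1}/t_{p+1}^{-1},\dots,t_r^{-1})
\]
satisfies the hypothesis of Theorem~\ref{thm:lorentzian}(b). It follows that $\langle s_A,h_ae_b\rangle\ge4^{-n}\capa_\delta(A)$.
\end{proof}

\subsection{A product estimate}

Let $x_1\ge x_2\ge\cdots$ and $y_1\ge y_2\ge\cdots$ be nonnegative reals, finitely many of them nonzero. Define
\begin{gather*}
S(t)=\sum_i\min\{x_i,t\}+\sum_j\min\{y_j,t\},\qquad \zeta(c)=\max\{x_{i(c)},y_{j(c)}\},\\
\phi(c)=\max\Bigl\{\zeta(c),\frac{S(\zeta(c))}{M(c)}\Bigr\},\qquad \Phi_A(x,y)=\prod_{c\in A}\phi(c).
\end{gather*}
By \eqref{equ:rects}, $\Phi_A$ depends on $A$ only through its overlaps.

\begin{proposition}\label{pro:product}
We have $(16e^3)^{-n}\,\Phi_A(x,y)\le s_A(x/y)\le(36e)^n\,\Phi_A(x,y)$.
\end{proposition}

\begin{proof}
By continuity, assume that at least $n$ variables of each kind are positive. List the positive variables as $z_1\ge\dots\ge z_r$, and put $Z_s=z_s+\dots+z_r$ and $Z_{r+1}=0$. With $T_0$ as in Lemma~\ref{lem:least}, write $z(c)=z_{T_0(c)}$ and $Z(c)=Z_{T_0(c)}$. Both weakly decrease along rows and columns. Since $S(z_s)=(s-1)z_s+Z_s$,
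\begin{equation}\label{equ:SZ}
Z(c)\le S(z(c))\le2L(c)z(c)+Z(c).
\end{equation}
We compare both $s_A(x/y)$ and $\Phi_A$ with
\[
\Psi=\prod_c\psi(c),\qquad\text{where }\ \psi(c)=\max\{z(c),S(z(c))/L(c)\}.
\]

\emph{Step 1: $s_A(x/y)\le18^n\Psi$.}
Assign each box to the longer of its row and column, breaking ties arbitrarily. Consider a row or column of length $L$ whose assigned boxes are $c_1,\dots,c_p$ in order. Then $\psi(c_1)\ge\dots\ge\psi(c_p)$. Put $\eta_s=\min\{1,z_s/\psi(c_p)\}$. Every tableau has $z_{T(c_u)}\le z(c_u)\le\psi(c_u)$, and hence $z_{T(c_u)}\le\psi(c_u)\eta_{T(c_u)}$. Moreover,
\[
\sum_s\eta_s\le T_0(c_p)-1+Z(c_p)/\psi(c_p)\le3L.
\]
The entries $T(c_u)$ weakly increase. Summing over their possible values gives at most $\prod_u\psi(c_u)$ times
\[
h_p(\eta)\le7^p\prod_s(1-\eta_s/7)^{-1}\le7^p(7/6)^{3L}.
\]
Now multiply over the rows and columns, whose lengths total $2n$, and use $7(7/6)^6<18$.

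\emph{Step 2: $s_A(x/y)\ge8^{-n}\Psi$.}
The construction is modeled on the transfer map of \cite{Sta86}. Put $\theta(c)=\max\{z(c),Z(c)/(6L(c))\}$, so that $\psi\le8\theta$ by \eqref{equ:SZ}. A \emph{path} is a sequence of boxes of $A$, each just below or just right of its predecessor. The rectangle spanned by a path lies in $A$, so the path has fewer than $2L(c')$ boxes for each box $c'$ on it. Let $\beta(c)$ be the largest sum of $\theta+z$ over a path starting at $c$. Then $\beta(c)\le4L(c)z(c)+Z(c)/3$, and therefore
\begin{equation}\label{equ:beta}
\theta(c)>z(c)\quad\Longrightarrow\quad\beta(c)\le Z(c).
\end{equation}

We build tableaux by filling each box after its right and lower neighbors, maintaining $T(c)\ge T_0(c)$ and $Z_{T(c)}\le\beta(c)$. At the box $c$, let $t$ be the smallest entry of these neighbors, or $r+1$ if there are none. Then $Z_t\le\beta(c)-\theta(c)-z(c)$.

Let $J=[T_0(c),t']$, where $t'=\max\{T_0(c),t-1\}$. Every element of $J$ is compatible with the two neighbors. This is clear for elements less than $t$. It holds for $T_0(c)$ because $T_0$ is a tableau and $T\ge T_0$ on the neighbors.

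The weight $\sum_{s\in J}z_s$ of $J$ is at least $z(c)$. If $\theta(c)>z(c)$, it is at least $Z(c)-Z_t\ge\theta(c)$ by \eqref{equ:beta}. So there is a shortest final segment of $J$ of weight at least $\theta(c)$, and its weight is at most $\theta(c)+z(c)$. Let $T(c)$ be any element of this segment. Then $Z_{T(c)}\le Z_t+\theta(c)+z(c)\le\beta(c)$, as required. At each box the choices have total weight at least $\theta(c)$, so $s_A(x/y)\ge\prod_c\theta(c)$.

\emph{Step 3: $(2e^3)^{-n}\Phi_A\le\Psi\le(2e)^n\Phi_A$.}
Fix $t\ge0$, and suppose that $k$ of the $x_i$ and $\ell$ of the $y_j$ exceed $t$. Then $z(c)\le t$ exactly when $c$ is the bottom right corner of a $(k+1)\times(\ell+1)$ rectangle in $A$. Likewise $\zeta(c)\le t$ exactly when $c$ is the bottom left corner of one. Each row has equally many boxes of the two kinds. Hence there is a row-preserving bijection $c\mapsto c'$ of $A$ with $z(c)=\zeta(c')$.

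Let $L_0(c)$ be the minimum of $L$ on the row of $c$. Since $M\le L$,
\[
\frac{\psi(c)}{\phi(c')}\le\frac{L(c')}{L_0(c')}
\qquad\text{and}\qquad
\frac{\phi(c')}{\psi(c)}\le\frac{L(c)}{L_0(c)}\cdot\frac{L(c')}{M(c')}.
\]
Suppose the column of $c$ has length $h$ and its row has length $w$. Then $L(c)/M(c)\le(h/i(c))(w/j(c))$. Since $h^h/h!\le e^h$, we get $\prod_c L(c)/M(c)\le e^{2n}$.

By convexity, a column meeting the row of $c$ has length at least $i(c)$ if it lies to the right of $c$, and at least $h+1-i(c)$ if it lies to the left. So $L(c)/L_0(c)\le h/\min\{i(c),h+1-i(c)\}$. The product of these bounds over a column is $h^h/(\lceil h/2\rceil!\,\lfloor h/2\rfloor!)\le(2e)^h$. Thus $\prod_c L(c)/L_0(c)\le(2e)^n$, which completes Step~3.
\end{proof}

\subsection{Proving the main result}

It remains to compare $\Phi_A$ with $\Phi_B$.

\begin{proposition}\label{pro:compare}
If \eqref{equ:overlap} holds, then for all $x$ and $y$ as above,
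\[
\Phi_B\le\frac{d(B)}{d(A)}\,\Phi_A
\qquad\text{and}\qquad
\Phi_B\le\frac{n^{n/2}}{d(B)}\,\Phi_A .
\]
Consequently $\Phi_B\le n^{n/4}\Phi_A$.
\end{proposition}

\begin{proof}
Again assume $x_n,y_n>0$. For any positive weakly decreasing sequences $u$ and $v$,
\begin{equation}\label{equ:orthant}
\prod_{c\in B}\max\{u_{i(c)},v_{j(c)}\}\le\prod_{c\in A}\max\{u_{i(c)},v_{j(c)}\}.
\end{equation}
Indeed, both sides have $n$ factors. By \eqref{equ:rects} and Theorem~\ref{thm:mcn}, for every $t$ the left side has at least as many factors that are at most $t$.

Fix a real number $P\ge1$, and put $\nu_P(t)=\max\{P,S(t)/t\}$. This function weakly decreases, while $t\nu_P(t)$ weakly increases. For a box with statistics $i,j,\zeta$, put $i'=\max\{i,P\}$, $j'=\max\{j,P\}$ and
\[
\phi_P=\max\bigl\{\zeta,\ S(\zeta)/\max\{i',j'\}\bigr\}.
\]
We claim that
\begin{equation}\label{equ:factor}
\frac{\phi_P}{\min\{i',j'\}}
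=\zeta\,\nu_P(\zeta)\cdot\max\Bigl\{\frac1{i'},\frac1{\nu_P(y_j)}\Bigr\}\cdot\max\Bigl\{\frac1{\nu_P(x_i)},\frac1{j'}\Bigr\}.
\end{equation}
By symmetry, suppose $\zeta=x_i\ge y_j$. As $S(x_i)\ge ix_i$, we have $\nu_P(y_j)\ge\nu_P(x_i)\ge i'$. Both sides of \eqref{equ:factor} then equal $\zeta\max\{i',j',\nu_P(\zeta)\}/(i'j')$.

Since $\zeta\nu_P(\zeta)=\max\{x_i\nu_P(x_i),y_j\nu_P(y_j)\}$, inequality \eqref{equ:orthant} applies to each of the three factors in \eqref{equ:factor}. Therefore
\begin{equation}\label{equ:P}
\prod_{B}\frac{\phi_P}{\min\{i',j'\}}\le\prod_{A}\frac{\phi_P}{\min\{i',j'\}}.
\end{equation}
For $P=1$, this is the first assertion by \eqref{equ:diag}.

Now take $P=\sqrt n$. Every box has $ij\le n$, so $\min\{i,j\}\le P$ and all the denominators in \eqref{equ:P} equal $P$. Also $\phi_P\le\phi\le\phi_P\cdot P/\min\{i,j\}$. This gives the second assertion. The last one follows by taking the geometric mean of the first two, as $d(A)\ge1$.
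\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b), and let $\kappa=\min\{d(B)/d(A),\,n^{n/4}\}$. Propositions~\ref{pro:product} and~\ref{pro:compare} give
\[
s_B(x/y)\le(576e^4)^n\kappa\,s_A(x/y)
\]
for all nonnegative $x$ and $y$, which by symmetry need not be sorted. The same inequality then holds between $\capa_\delta(B)$ and $\capa_\delta(A)$ for every $\delta$. By Proposition~\ref{pro:capacity},
\[
[F_\alpha]s_B\le(4608e^4)^n\kappa\,[F_\alpha]s_A
\]
for every $\alpha$. Since $4608e^4<C$, both (c) and (d) follow.
\end{proof}

\section{A formula for the coefficients}\label{sec:formula}

Corollary~\ref{cor:equal} says that the overlaps determine each coefficient up to an exponential factor. We now make the dependence explicit. Let $\cov_\alpha(k,\ell)$ be the largest total size of a family of disjoint intervals of $[n]$, consisting of at most $k$ ascending and at most $\ell$ descending intervals for $\alpha$. In this section $\rects_{k,\ell}$ means $\rects_{k,\ell}(A)$.

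\begin{theorem}\label{thm:formula}
A composition $\alpha$ of $n$ lies in $\fsupp{A}$ if and only if
\begin{equation}\label{equ:hall}
\cov_\alpha(k,\ell)+\rects_{k+1,\ell+1}\le n\quad\text{for all }k,\ell\ge0.
\end{equation}
In that case $\log\bigl([F_\alpha]s_A\bigr)=\sum_{N=1}^nE_N+O(n)$, where
\[
E_N=\min_{\substack{k,\ell\ge0\\k+\ell<N}}
\frac{n-\cov_\alpha(k,\ell)-\rects_{k+1,N+1}-\rects_{N+1,\ell+1}+\rects_{N+1,N+1}}{N-k-\ell}.
\]
\end{theorem}

By Proposition~\ref{pro:sharp}, no function of $\alpha$ and the overlaps has error $o(n)$. When $A$ is a ribbon, the theorem estimates the number of permutations with any prescribed descent set and inverse descent set.

\begin{proof}
For a splitting $\delta$ with content $(a;b)$, put $g_\delta(k,\ell)=\sum_{i\le k}a_i+\sum_{j\le\ell}b_j$, with missing parts taken to be zero. Then $\cov_\alpha=\max_\delta g_\delta$.

Suppose $\alpha\in\fsupp{A}$. For every $\delta$ we have $\langle s_A,h_ae_b\rangle>0$, so there is a tableau of weight $x^ay^b$ for an order that lists $x_1,\dots,x_k,y_1,\dots,y_\ell$ first. By Lemma~\ref{lem:least}, these variables avoid $\rects_{k+1,\ell+1}$ of the boxes. This proves \eqref{equ:hall}, which we assume from now on.

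Let $V_\delta$ be the infimum of $\log(\Phi_A(x,y)/x^ay^b)$ over $x_1\ge\dots\ge x_p>0$ and $y_1\ge\dots\ge y_q>0$, with the other variables zero. Sorting the variables fixes $s_A(x/y)$ and maximizes $x^ay^b$. So Propositions~\ref{pro:capacity} and~\ref{pro:product} give
\begin{equation}\label{equ:V}
[F_\alpha]s_A=\exp\bigl(\min_\delta V_\delta+O(n)\bigr).
\end{equation}
Let $k(t)$ and $\ell(t)$ count the $x_i$ and the $y_j$ that exceed $t$, and put
\[
I(t)=\#\{c:\phi(c)>t\}-g_\delta(k(t),\ell(t)).
\]
Since $\phi\ge\zeta$, \eqref{equ:rects} and \eqref{equ:hall} give $I(t)\ge0$. Taking $t$ small shows that every $\phi(c)$ is positive. Both $\Phi_A$ and $x^ay^b$ are thus products of $n$ positive factors, and
\begin{equation}\label{equ:layer}
\log\frac{\Phi_A(x,y)}{x^ay^b}=\int_0^\infty I(t)\,\frac{dt}t.
\end{equation}

Let $\delta_0$ be the splitting into the maximal intervals of $[n-1]\setminus\Des(\alpha)$ (ascending), the maximal intervals of $\Des(\alpha)$ (descending), and $\{n\}$ (ascending). An ascending or descending interval, with its last element removed, lies in an interval of $\delta_0$ of the same type. Hence
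\begin{equation}\label{equ:delta0}
g_{\delta_0}(k,\ell)\le\cov_\alpha(k,\ell)\le g_{\delta_0}(k,\ell)+k+\ell .
\end{equation}
Define
\begin{align*}
\rho(k,\ell,u)&=\#\{c: i(c)\le k\text{ or }j(c)\le\ell\text{ or }M(c)\le u\},\\
\sigma(k,\ell,N)&=\rho(k,\ell,N)-g_{\delta_0}(k,\ell).
\end{align*}
By \eqref{equ:rects} and inclusion--exclusion, the numerator in $E_N$ is $\rho(k,\ell,N)-\cov_\alpha(k,\ell)$. We use two variants of $E_N$:
\[
E_N^-=\min_{k+\ell<N}\frac{\rho(k,\ell,\frac{N-1}3)-\cov_\alpha(k,\ell)}{N-k-\ell},
\qquad
E_N^+=\min_{k+\ell<N}\frac{\sigma(k,\ell,N)}{N-k-\ell}.
\]
We have $0\le E_N^-\le E_N\le E_N^+$. All three vanish for $N>n$, since $\delta_0$ has at most $n$ intervals. In view of \eqref{equ:V}, the following three steps prove both that $[F_\alpha]s_A>0$ and that the formula holds.

\emph{Step 1: $V_\delta\ge\sum_N E_N^-$ for every $\delta$.}
Fix $x$ and $y$, and let $\nu(t)=S(t)/t$. As $t$ increases from the smallest positive variable to infinity, $\nu$ decreases continuously from $p+q$ to $0$. Apart from finitely many points of this range,
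\[
-t\nu'(t)=\nu(t)-k(t)-\ell(t)>0.
\]

If $3M(c)\le\nu(t)$, then $\phi(c)>t$. To see this, we may suppose $\zeta(c)\le t$. Fewer than $2M(c)$ variables exceed $\zeta(c)$, so $S(\zeta(c))>S(t)-2M(c)t\ge M(c)t$.

Consequently, when $N-1<\nu(t)\le N$,
\[
I(t)\ge E_N^-\bigl(N-k(t)-\ell(t)\bigr)\ge-E_N^-\,t\nu'(t).
\]
The integral \eqref{equ:layer} is therefore at least $\sum_{N\le p+q}E_N^-$. The remaining $E_N^-$ vanish because $\cov_\alpha(p,q)=n$.

\emph{Step 2: $V_{\delta_0}\le\sum_N E_N^++n+1$.}
We first replace $E^+$ by the weakly decreasing sequence $\bar E_N=\max_{N'\ge N}E_{N'}^+$. Let $u,\dots,v-1$ be a maximal run of indices at which $E^+<\bar E$. Then $\bar E=E_v^+$ on the run. If $(k,\ell)$ attains $E_u^+$, then
\[
E_v^+(v-k-\ell)\le\sigma(k,\ell,v)\le E_v^+(u-k-\ell)+\#\{c:u<M(c)\le v\}.
\]
So the sum of $\bar E$ over the run is at most $\#\{c:u<M(c)\le v\}$. Setting $\Lambda_N=\bar E_N+2^{-N}$, we get $\sum\Lambda_N\le\sum E_N^++n+1$.

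Now let $p$ and $q$ refer to $\delta_0$. On the integer points of $[0,p]\times[0,q]$, consider
\[
G_N(k,\ell)=\sigma(k,\ell,N)+\Lambda_N(k+\ell).
\]
Each box contributes a submodular function of $(k,\ell)$ to $\rho$, and the other terms are modular. So $G_N$ is submodular. Also $G_{N+1}-G_N$ weakly decreases in $k$ and in $\ell$. We use the standard argument of \cite{Top78}. If $\xi$ minimizes $G_N$ and $\xi'$ minimizes $G_{N+1}$, then
\[
G_{N+1}(\xi\vee\xi')-G_{N+1}(\xi')\le G_N(\xi\vee\xi')-G_N(\xi')\le G_N(\xi)-G_N(\xi\wedge\xi')\le0.
\]
Hence we can choose minimizers $(k_N,\ell_N)$ that weakly increase with $N$. Put $r_N=k_N+\ell_N$.

A pair attaining $E_N^+$, truncated to $[0,p]\times[0,q]$, shows that $\min G_N<N\Lambda_N$. Thus
\begin{equation}\label{equ:path}
0\le\sigma(k_N,\ell_N,N)<\Lambda_N(N-r_N).
\end{equation}
In particular $r_N<N$. For $N>n$ we have $\rho=n$ and $N\Lambda_N<1$, which forces $(k_N,\ell_N)=(p,q)$.

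Define $t_1=1$ and $t_{N+1}=t_N(N-r_N)/(N+1-r_N)$, a sequence decreasing to $0$. Let $x_i=t_N$ for the least $N$ with $k_N\ge i$, and define $y_j$ likewise from the $\ell_N$. Then
\[
S(t_N)-S(t_{N+1})=r_N(t_N-t_{N+1})=Nt_N-(N+1)t_{N+1}.
\]
The inequality $S(t_N)\le Nt_N$ holds for $N\ge p+q$, and hence for all $N$. It follows that $I(t)=0$ for $t\ge1$.

For $t_{N+1}\le t<t_N$, we have $(k(t),\ell(t))=(k_N,\ell_N)$. A box not counted by $\rho(k_N,\ell_N,N)$ has $\zeta\le t_{N+1}$ and $M\ge N+1$, so it has $\phi\le t_{N+1}$. Therefore $I(t)\le\sigma(k_N,\ell_N,N)$ on this interval. Since $\log(t_N/t_{N+1})\le1/(N-r_N)$, \eqref{equ:layer} and \eqref{equ:path} give $V_{\delta_0}\le\sum\Lambda_N$.

\emph{Step 3: $\sum_N E_N^+\le\sum_N E_N^-+21n$.}
Let $m_N$ count the boxes with $(N-1)/3<M(c)\le2N+1$. Let $(k,\ell)$ attain $E_N^-$, and let $N'\in\{2N,2N+1\}$. By \eqref{equ:delta0},
\[
\sigma(k,\ell,N')\le E_N^-(N-k-\ell)+k+\ell+m_N.
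\]
The number $N'-k-\ell$ is at least $N$ and at least $2(N-k-\ell)$. Hence
\[
E_{N'}^+\le\tfrac12E_N^-+1+m_N/N.
\]
A box is counted by $m_N$ only if $M(c)/3\le N\le3M(c)$, so $\sum_N m_N/N\le9n$. Sum over $N\le n$ and both values of $N'$, and use $E_1^+\le n$.
\end{proof}

\section{The exponential factor}\label{sec:conclusion}

For $A$ and $B$ satisfying \eqref{equ:overlap}, let $\kappa(A,B)$ be the least $\kappa$ for which $\kappa s_A-s_B$ is $F$-positive. By Theorem~\ref{thm:formula}, the overlaps of the two shapes determine $\kappa(A,B)$ up to a factor $e^{O(n)}$. By Theorem~\ref{thm:main} and Proposition~\ref{pro:sharp}, its maximum $\kappa_n$ over pairs with $n$ boxes satisfies
\[
\log\kappa_n=\tfrac14\,n\log n+O(n).
\]
Our methods do not identify the linear term.

\begin{question}
Does $n^{-1/4}\kappa_n^{1/n}$ converge, and if so, to what?
\end{question}

\end{document}
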